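\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\emptyset}{\varnothing}

\title{Short proofs for isotropic matroids:\\ Neighborhoods, multimatroids and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Short, self-contained proofs are given for the principal theorems of Brijder and Traldi's paper \emph{Isotropic matroids I}: the description of transverse matroids by stable sets, the characterization of binary tight 3-matroids, and the theorem that a forest is determined by its isotropic matroid. The main new step is a parity argument. It shows that, apart from exchanges of equal columns, a partition of an isotropic matroid into zero-sum triples can differ from the partition into vertex triples only along cubes, and that the antipodal map of such a cube is a matroid automorphism. This also gives a short proof of Traldi's theorem that isotropic matroids classify graphs up to local equivalence.

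\bigskip\noindent\textbf{Keywords:} cut-rank, forest, isotropic matroid, local equivalence, multimatroid, stable set
\end{abstract}

\section{Introduction}

Let $G$ be a looped simple graph on a finite vertex set $V$, and let $A$ be its adjacency matrix over $GF(2)$, with a diagonal entry $1$ at each looped vertex. The set $N_G(v)$ of neighbors of $v$ never includes $v$. Traldi~\cite{T1} defined the \emph{isotropic matroid} $M[IAS(G)]$ to be the column matroid of
\[
IAS(G)=\begin{pmatrix} I & A & A+I\end{pmatrix}.
\]
Its ground set is written $W(G)$. The $v$ columns of the three blocks are named $\phi_G(v)$, $\chi_G(v)$ and $\psi_G(v)$, and they form the \emph{vertex triple} $\tau_G(v)$. We drop the subscript when the graph is clear. An isomorphism of isotropic matroids is \emph{compatible} if it takes vertex triples to vertex triples.

A \emph{transversal} meets every vertex triple exactly once, and a \emph{subtransversal} is a subset of a transversal. The restrictions of $M[IAS(G)]$ to transversals are the \emph{transverse matroids} of $G$, and their circuits are the \emph{transverse circuits}. Some of these can be read directly from the graph.

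\begin{definition}
Suppose $G$ is simple. The \emph{neighborhood circuit} of a vertex $v$ is $\zeta_G(v)=\{\chi(v)\}\cup\phi(N_G(v))$. If $X\subseteq V$ is \emph{stable}, i.e., contains no pair of neighbors, then its \emph{neighborhood matroid} is the transverse matroid on $\chi(X)\cup\phi(V-X)$. For a graph with loops, $\psi$ takes the place of $\chi$ at the looped vertices.
\end{definition}

Two operations on graphs change the isotropic matroid only by renaming elements within vertex triples.
\begin{enumerate}
\item \emph{Loop complementation} at $v$ adds or removes a loop at $v$. It interchanges $\chi(v)$ and $\psi(v)$.
\item \emph{Local complementation} at a vertex $v$ of a simple graph replaces the subgraph induced on $N(v)$ by its complement. It interchanges $\phi(v)$ and $\psi(v)$, and it interchanges $\chi(w)$ and $\psi(w)$ for each $w\in N(v)$. Indeed, adding the $v$ row of $IAS(G)$ to the row of each neighbor of $v$ produces the matrix of the new graph, with just these columns interchanged.
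\end{enumerate}
Graphs related by a sequence of these operations are \emph{locally equivalent}, and the resulting matroid isomorphisms are \emph{induced}. (The local complementations of looped graphs in~\cite{BT} are compositions of the two operations, so these terms have the same meaning as in that paper.)

Our purpose is to give simpler proofs of the principal theorems of Brijder and Traldi~\cite{BT}. The first, proven in Section~\ref{sec:stable}, says that neighborhoods account for all transverse matroids and circuits.

\begin{theorem}[{\cite[Theorems 4 and 5]{BT}}]\label{thm:neigh}
Let $G$ be a looped simple graph.
\begin{enumerate}
\item Each transverse matroid of $G$ is carried by an induced isomorphism onto the neighborhood matroid of a stable set in a locally equivalent graph.
\item A subtransversal of $W(G)$ is a circuit if and only if an induced isomorphism carries it onto a neighborhood circuit of a locally equivalent graph.
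\end{enumerate}
\end{theorem}

The independent subtransversals of $M[IAS(G)]$ form a multimatroid $\mathcal Z_3(G)$. In Section~\ref{sec:multi} we recall the relevant terms and prove the following characterization.

\begin{theorem}[{\cite[Theorems 21 and 22]{BT}}]\label{thm:multi}
For a 3-matroid $Z$ with partition $\Omega$, these conditions are equivalent.
\begin{enumerate}
\item $Z$ is binary and tight.
\item $Z$ is strictly binary and tight.
\item $Z\cong\mathcal Z_3(G)$ for some looped simple graph $G$.
\end{enumerate}
Moreover, a matroid sheltering $Z$ is isomorphic to an isotropic matroid, with $\Omega$ corresponding to the vertex triples, if and only if it is binary, has rank $|\Omega|$, and has every member of $\Omega$ in its cycle space.
\end{theorem}

Sections~\ref{sec:iso} and~\ref{sec:forests} concern the isotropic matroid as an abstract matroid, with its vertex triples forgotten. This is where the earlier proofs are longest, and where we gain the most.

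\begin{theorem}[\cite{T1,BT}]\label{thm:class}
For looped simple graphs $G$ and $G'$, these conditions are equivalent.
\begin{enumerate}
\item $G'$ is isomorphic to a graph locally equivalent to $G$.
\item There is a compatible isomorphism $M[IAS(G')]\to M[IAS(G)]$.
\item $M[IAS(G')]\cong M[IAS(G)]$.
\item $\mathcal Z_3(G')\cong\mathcal Z_3(G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 8]{BT}}]\label{thm:forests}
If $F$ and $F'$ are forests, then $M[IAS(F)]\cong M[IAS(F')]$ if and only if $F\cong F'$.
\end{theorem}

Only linear algebra and the basic definitions of matroid theory are assumed. A reader interested only in Theorem~\ref{thm:forests} will find its whole proof in Subsection~\ref{ssec:tri} and Section~\ref{sec:forests}.

\subsection{Remarks about earlier proofs}

(i) The hard implication of Theorem~\ref{thm:class} is $3\Rightarrow2$. Traldi~\cite[Section 5]{T1} proved it by moving a partition into triples toward the vertex partition, using automorphisms that involve either two or four vertices. We keep his plan. In~\cite{T1} the configurations that arise are described through adjacencies in $G$. What is new here is that one parity relation both forces the four-vertex configuration and yields its automorphism, so these adjacencies never have to be determined. The parity relation is a binary form of the isotropy in Bouchet's isotropic systems~\cite{Bi}, and the count that produces a cube is familiar from the theory of $(0,2)$-graphs~\cite{Mu}.

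(ii) We know of three earlier proofs of Theorem~\ref{thm:forests}. One combines Traldi's theorem with Bouchet's theorem that locally equivalent trees are isomorphic~\cite{Btree}, which rests on Cunningham's split decomposition~\cite{Cu}. The proof in~\cite{BT} also quotes Traldi's theorem, and then establishes a strengthened statement by induction. Traldi later gave a self-contained proof~\cite{T2}. It classifies the parallel pairs and 3-element circuits arising from trees, isolates the four-vertex path as an exception, and again passes to a strengthened statement. Our proof needs no such classification, exception or strengthening. Its second half borrows the idea of using splits from Bouchet and Cunningham, but the one fact it needs about them is verified directly.

(iii) For Theorems~\ref{thm:neigh} and~\ref{thm:multi} we streamline known ideas. Lemma~\ref{lem:normal} uses the same local complementations as~\cite[Proposition 38]{BT}. Applying them to an arbitrary subtransversal, rather than an independent one, makes the subsequent basis and nullity arguments of~\cite{BT} unnecessary, and also shows that $\mathcal Z_3(G)$ is tight. In Section~\ref{sec:multi} the symmetry argument is that of~\cite[Lemma 16]{BT}, and the induction is a short form of the uniqueness argument of Brijder and Hoogeboom~\cite[Theorem 13]{BH}.

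\section{Subtransversals and stable sets}\label{sec:stable}

\begin{lemma}\label{lem:normal}
For every subtransversal $S$ of $W(G)$ there are a simple graph $H$ and an induced isomorphism $\beta:M[IAS(G)]\to M[IAS(H)]$ such that
\[
\beta(S)=\chi_H(X)\cup\phi_H(Y),
\]
where $X$ and $Y$ are disjoint and $N_H(x)\subseteq Y$ for every $x\in X$.
\end{lemma}

\begin{proof}
Choose a simple graph $H$ and an induced isomorphism $\beta$ for which $Y=\{y\mid\phi_H(y)\in\beta(S)\}$ is as large as possible. Local complementations at vertices outside $Y$ do not rename any element of $\phi_H(Y)$. If $\psi_H(x)\in\beta(S)$, then local complementation at $x$ enlarges $Y$. If $\chi_H(x)\in\beta(S)$ and $x$ has a neighbor $z\notin Y$, then local complementation at $z$ and then at $x$ enlarges $Y$. So neither situation occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neigh}]
Apply the lemma to $S$. If $S$ is a transversal then $Y=V-X$, and $X$ is stable; this is part 1. If $S$ is a circuit then $X\neq\emptyset$, because $\phi_H(Y)$ is independent. For $x\in X$ the circuit $\beta(S)$ contains the circuit $\zeta_H(x)$, so the two are equal. The converse in part 2 holds because isomorphisms preserve circuits.
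\end{proof}

\section{Binary tight 3-matroids}\label{sec:multi}

We use the following terminology from~\cite{B1,B3,BT}.

\begin{definition}
Let $\Omega$ be a partition of a finite set into 3-element \emph{classes}. A \emph{3-matroid} $Z$ is given by a family of subtransversals of $\Omega$, called \emph{independent}, which defines a matroid on each transversal and satisfies this condition:
\begin{itemize}
\item[($*$)] If $J$ is independent and misses a class $\omega$, then $J\cup\{x\}$ is dependent for at most one $x\in\omega$.
\end{itemize}
It is \emph{tight} if every subtransversal that misses exactly one class spans some element of that class. A matroid \emph{shelters} $Z$ if it has the same ground set and the same independent subtransversals. We call $Z$ \emph{binary} if a binary matroid shelters it, and \emph{strictly binary} if a binary matroid of rank $|\Omega|$ does.
\end{definition}

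By ($*$), the independent sets of $Z$ are exactly the subsets of its independent transversals.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We first check that $\mathcal Z_3(G)$ is a tight 3-matroid. Apply Lemma~\ref{lem:normal} to a subtransversal $S$ that misses $\tau(v)$, so that $v\notin X\cup Y$. Then $\beta(S)$ has the same span as $\phi_H(Y)$, and so it spans neither $\phi_H(v)$ nor $\psi_H(v)$. This gives ($*$). Also, $v$ has no neighbor in $X$. Hence if $S$ misses only $\tau(v)$, then $N_H(v)\subseteq Y$ and $\beta(S)$ spans $\chi_H(v)$. This gives tightness. As $IAS(G)$ has rank $|V|$, we have $3\Rightarrow2$; and $2\Rightarrow1$ is trivial.

Suppose condition 1 holds, and regard the elements of $Z$ as vectors representing a binary sheltering matroid. Write $\Omega=\{\omega_v\mid v\in V\}$, and choose an independent transversal $B=\{b_v\mid v\in V\}$ with $b_v\in\omega_v$. By tightness each $\omega_v$ has an element
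\begin{equation}\label{eq:a}
a_v=\sum_{w\in V}A_{wv}b_w\qquad\text{with } A_{vv}=0.
\end{equation}
If $A_{wv}=1$ and $A_{vw}=0$, then $(B-\{b_v,b_w\})\cup\{a_v\}$ is independent and spans both $b_w$ and $a_w$, contrary to ($*$). Thus $A$ is the adjacency matrix of a simple graph $G$. Identify $b_v$, $a_v$ and the third element of $\omega_v$ with $\phi_G(v)$, $\chi_G(v)$ and $\psi_G(v)$.

Now $Z$ and $\mathcal Z_3(G)$ agree on transversals with no $\psi$ element. In any tight 3-matroid, among three transversals that differ only in one class, exactly two are independent if their common part is independent, and none is otherwise. So the status of each is determined by the other two. By induction on the number of $\psi$ elements, $Z$ and $\mathcal Z_3(G)$ have the same independent transversals, and condition 3 follows.

In the last assertion of the theorem, the three conditions are clearly necessary. If they hold, then an independent transversal $B$ is a basis, and the two elements of $\omega_v-\{b_v\}$ sum to $b_v$. One of them therefore has the form~\eqref{eq:a}. As before $A$ is symmetric, and the matroid is represented by $\begin{pmatrix}I&A&A+I\end{pmatrix}$.
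\end{proof}

\section{Triangulations and isomorphisms}\label{sec:iso}

\subsection{Triangulations and cubes}\label{ssec:tri}

We treat subsets of $W(G)$ as vectors over $GF(2)$, so that $+$ is symmetric difference. A \emph{cycle} is a set of columns of $IAS(G)$ with sum $0$, and a \emph{cocycle} is a sum of rows. A cycle and a cocycle always share an even number of elements. The circuits are the minimal nonempty cycles, and the cycles are the sums of circuits. Hence the isomorphisms between binary matroids are the bijections that match cycles with cycles.

\begin{lemma}\label{lem:parity}
The matroid $M[IAS(G)]$ has the following properties.
\begin{enumerate}
\item Every cycle is a sum of vertex triples and neighborhood circuits.
\item Every cocycle is a cycle.
\item Every cycle $z$ is the sum of a cocycle and the vertex triples that meet $z$ in an odd number of elements.
\end{enumerate}
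\end{lemma}

\begin{proof}
We may assume $G$ is simple. Given a cycle, add vertex triples to remove its $\psi$ elements, and then add neighborhood circuits to remove its $\chi$ elements. The result is a cycle inside the basis $\phi(V)$, so it is empty. This proves part 1. The $v$ row of $IAS(G)$ is
\[
\{\phi(v),\psi(v)\}+\sum_{w\in N(v)}\{\chi(w),\psi(w)\}
=\zeta(v)+\tau(v)+\sum_{w\in N(v)}\tau(w),
\]
which proves part 2. Together with part 1, this equation also shows that $z$ is the sum of a cocycle and some distinct vertex triples. The cocycle meets every vertex triple evenly, so the triples in this sum are those that meet $z$ oddly.
\end{proof}

Intersecting the sum in part 3 with another cycle $y$, we obtain
\begin{equation}\label{eq:parity}
|y\cap z|\equiv\sum_{v\in V}|y\cap\tau(v)|\cdot|z\cap\tau(v)|\pmod 2 .
\end{equation}

A \emph{triangulation} is a partition of $W(G)$ into 3-element cycles. The vertex triples form a triangulation, which we denote $P$.

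\begin{proposition}\label{prop:cube}
Every triangulation $Q$ is carried to $P$ by an automorphism of $M[IAS(G)]$.
\end{proposition}

\begin{proof}
Suppose $Q\neq P$. It is enough to find an automorphism that fixes each member of $P\cap Q$ and moves some other member of $Q$ into $P$, for this step can be repeated.

If some $p\in P$ and $q\in Q$ share exactly two elements, then the two elements of the cycle $p+q$ have equal columns, and their transposition will do. Otherwise, each member of $Q-P$ meets three members of $P-Q$ in one element each, and vice versa. Two members of $Q-P$ are disjoint, so by~\eqref{eq:parity} \emph{the number of members of $P$ that meet both is $0$ or $2$}.

Let $q_0\in Q-P$ meet $p_1,p_2,p_3\in P$. Any other member of $Q$ that meets one of $p_1,p_2,p_3$ meets exactly two of them. So the six elements of $(p_1\cup p_2\cup p_3)-q_0$ lie in three members of $Q$. Each $p_i$ misses exactly one of these three, and we number them $q_1,q_2,q_3$ so that $q_i$ misses $p_i$. Any two of $q_1,q_2,q_3$ have just one of $p_1,p_2,p_3$ meeting both, so the third member of $P$ that they meet must be the same; call it $p_0$.

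Thus for $i\neq j$ in $\{0,1,2,3\}$ the set $q_i\cap p_j$ has a single element $x_{ij}$, and
\[
q_i=\{x_{ij}\mid j\neq i\},\qquad p_i=\{x_{ji}\mid j\neq i\}.
\]
Let $\sigma$ interchange each $x_{ij}$ with $x_{ji}$, and fix the rest of $W(G)$. (The eight triples and twelve elements are the vertices and edges of a cube, and $\sigma$ is its antipodal map.) Then $\sigma$ interchanges $p_i$ with $q_i$ and fixes all other members of $P$ and $Q$.

It remains to show that $\sigma$ takes cycles to cycles. This is true of the vertex triples, so by Lemma~\ref{lem:parity} we need only consider a cocycle $c$. Let $K$ be the graph on $\{0,1,2,3\}$ in which $ij$ is an edge when $c$ contains exactly one of $x_{ij},x_{ji}$. Modulo $2$, the degree of $i$ is $|c\cap p_i|+|c\cap q_i|$ and the number of edges is $\sum_i|c\cap p_i|$. These numbers are all even, because the $p_i$ and $q_i$ are cycles. Hence $K$ is either edgeless or a quadrilateral. In the first case $\sigma(c)=c$. In the second,
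\[
\sigma(c)=c+p_i+q_i+p_j+q_j,
\]
where $i$ and $j$ are opposite corners of $K$. As $c$ is a cycle, so is $\sigma(c)$.
\end{proof}

An isomorphism $M[IAS(G')]\to M[IAS(G)]$ takes the vertex triples of $G'$ to a triangulation. Following it with the automorphism of Proposition~\ref{prop:cube} gives a compatible isomorphism. This proves the implication $3\Rightarrow2$ of Theorem~\ref{thm:class}.

\begin{example}
For the pentagon with vertices $1,\dots,5$ in cyclic order, the triangulation displayed in~\cite[Section 3.1]{BT} consists of $\tau(1)$ and
\[
\{\phi_3,\chi_4,\phi_5\},\quad\{\chi_2,\psi_4,\psi_5\},\quad\{\psi_2,\psi_3,\chi_5\},\quad\{\phi_2,\chi_3,\phi_4\},
\]
where subscripts indicate vertices. Here
\[
\sigma=(\phi_3\,\chi_2)(\chi_4\,\psi_2)(\phi_5\,\phi_2)(\psi_4\,\psi_3)(\psi_5\,\chi_3)(\chi_5\,\phi_4).
\]
It is realized on the matrix by interchanging rows 2 and 5, and adding rows 3 and 4 to row 1.
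\end{example}

\subsection{Local equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Induced isomorphisms give $1\Rightarrow2$, and condition 2 clearly implies conditions 3 and 4. We have just proven $3\Rightarrow2$. An isomorphism of the 3-matroids matches both vertex triples and transverse circuits, so $4\Rightarrow2$ follows from part 1 of Lemma~\ref{lem:parity}.

For $2\Rightarrow1$ we may assume $G'$ is simple. Let $f$ be a compatible isomorphism, and apply Lemma~\ref{lem:normal} to the transversal $S=f(\phi_{G'}(V(G')))$. As $S$ is independent, $X=\emptyset$. So $\beta f$ is compatible and matches the $\phi$ elements of $G'$ with those of $H$. In either graph, $\zeta(v)$ is the only transverse circuit whose elements outside $\tau(v)$ are all $\phi$ elements. Hence $\beta f$ matches the neighborhood circuits of corresponding vertices, and $G'\cong H$.
\end{proof}

\section{Forests}\label{sec:forests}

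The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V$ is the rank of the submatrix of $A$ with rows $V-X$ and columns $X$. The columns in $\bigcup_{v\in X}\tau(v)$ have the same span as the $X$ columns of $I$ and $A$, so the rank function $r$ of $M[IAS(G)]$ satisfies
\begin{equation}\label{eq:cut}
r\Bigl(\,\bigcup_{v\in X}\tau(v)\Bigr)=|X|+\rho_G(X);
\end{equation}
compare~\cite{BT3}.

Let $F$ be a tree. A \emph{split} of $F$ is a partition $\{X,Y\}$ of $V(F)$ with $|X|,|Y|\geq2$ and $\rho_F(X)=1$. The rank condition says that the edges between $X$ and $Y$ form a complete bipartite graph. In a tree, this is the same as saying that they all share an end. Two splits \emph{cross} if each part of one meets each part of the other, and a split is \emph{strong} if no split crosses it. An edge is \emph{inner} if neither of its ends is a leaf.

\begin{lemma}\label{lem:split}
The strong splits of a tree $F$ are the partitions into components obtained by deleting one inner edge.
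\end{lemma}

\begin{proof}
The partitions described are the splits $\{X,Y\}$ with only one edge between $X$ and $Y$. For such a split both parts induce connected subgraphs. A crossing split would cut an edge inside $X$ and an edge inside $Y$, which is impossible as these edges share no end.

Now let $\{X,Y\}$ be a split that cuts two edges $xy$ and $xy'$, where $x\in X$ is the common end of all the cut edges. Let $C$ be the vertex set of the component of $F-x$ containing $y$. Then $C\subseteq Y-\{y'\}$, and every edge leaving $C\cup\{x\}$ is incident on $x$. So $C\cup\{x\}$ and its complement form a split that crosses $\{X,Y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Isomorphic forests certainly have isomorphic matroids. Conversely, if the matroids are isomorphic then Proposition~\ref{prop:cube} provides a compatible isomorphism. By~\eqref{eq:cut}, the associated vertex bijection preserves cut-rank. So it suffices to recover a forest $F$, up to isomorphism, from $\rho_F$.

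The vertex sets of the components of $F$ are the minimal nonempty sets of cut-rank $0$, and the cut-rank function of a component is a restriction of $\rho_F$. We may therefore assume that $F$ is a tree, and that it has at least three vertices.

Let $d(u,v)$ be the number of strong splits that separate $u$ from $v$. This number is determined by $\rho_F$, and by Lemma~\ref{lem:split} it counts the inner edges on the path from $u$ to $v$. Hence $d(u,v)=0$ is an equivalence relation, each of whose classes consists of one non-leaf vertex and the leaves adjacent to it. The non-leaf vertices of two classes are adjacent exactly when $d=1$ between the classes. We thus obtain a copy of $F$ by taking a star with $|D|$ vertices for each class $D$, and joining the centers of two stars whenever $d=1$ between their classes.
\end{proof}

\end{document}
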